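\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\un}{\mathbf{1}}
\numberwithin{equation}{section}

\title{Discrete Spheres at Finite Newton's Constant:\\[4pt]
\Large Branched polymers do not coexist with the crumpled phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The discrete Einstein--Hilbert action, summed over triangulations of the three- or four-sphere, is observed to have a branched polymer phase and a crumpled phase. For thirty years, simulations have been read as showing a first-order transition at which the two phases coexist. This is the main reason why the model is believed to have no continuum limit.

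We prove that this coexistence cannot survive the infinite-volume limit. For colored spheres and for simplicial spheres, the fraction of the volume lying in neck-free components above a given size concentrates exponentially, at every coupling, around a continuous function of the coupling. This requires no hypothesis. When the free energy is finite, the latent heat is at most $\binom D2/(1+\chi)$, where $\chi$ is the susceptibility, so it vanishes wherever branched polymers dominate. If the branched polymer phase ends at $\kappa_c$ with a latent heat, the mean volume of its neck-free components diverges faster than $1/|\kappa-\kappa_c|$. The transition is therefore continuous, or else it has a diverging scale. The vanishing of the latent heat at infinite susceptibility extends to actions with a measure term or a curvature-squared term.
\end{abstract}

\section*{List of symbols}

\begin{tabular}{rcl}
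$v$, $E$ &:& Volume and number of $(D-2)$-simplices, normalized to be additive.\\
$M$, $q$ &:& $M=\binom D2$; $q=D+1$ for colored spheres and $q=1$ for simplicial ones.\\
$\mu$, $L$, $\chi$ &:& Free energy, latent heat and susceptibility (Subsec.~\ref{subsec:thermo}).\\
$s$ &:& The number of slots of a core (Prop.~\ref{prop:bij}).\\
$X_K$ &:& The volume carried by cores of volume larger than $K$ (Def.~\ref{def:X}).\\
$x$, $\xi$ &:& The condensed fraction and the mean core volume \eqref{eq:xxi}.
\end{tabular}

\section*{Introduction}

In the discrete approach to Euclidean quantum gravity, a triangulation of given volume receives the weight $e^{\kappa n_{D-2}}$, where $n_{D-2}$ counts its $(D-2)$-simplices and $\kappa$ is proportional to the inverse of Newton's constant. As $\kappa\to\infty$, the surviving colored triangulations are melonic, and they converge to the continuum random tree \cite{GR}. Lionni's thesis \cite{L} looks for other continuum limits by changing the building blocks while keeping $\kappa$ infinite. The other possibility is to keep the simplices, fix the spherical topology, and lower $\kappa$ until branched polymers cease to dominate. What happens then depends on the nature of the transition.

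Simulations find two phases. At large $\kappa$, a typical sphere is a tree of small components joined by minimal necks. At small $\kappa$ it is crumpled, and one component, the mother universe, carries a positive fraction of the volume. In between, histograms have two peaks, one for each geometry. The transition was accordingly identified as first order in dimension three \cite{ABKV,HIN} and in dimension four \cite{BBKP,dB,RF}. The same conclusion was reached when a measure term is added to the action \cite{AGGJ,AC}. A mean-field model with a first-order transition was proposed in \cite{BB2}. On the other hand, Ambj\o rn, Carfora and Marzuoli argued from asymptotic entropy estimates that the four-dimensional transition is of higher order, and is concealed by bistability \cite{ACM}. We know of no rigorous result on the question.

We show that the usual reading of the simulations cannot hold at infinite volume.
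\begin{itemize}
\item[--] Branched polymers and spheres with a macroscopic mother universe never coexist. If one kind has subexponentially small probability, the other is exponentially rare (Theorem~\ref{thm:coex}).
\item[--] The latent heat $L$, the fraction $x$ of the volume in unbounded components and the susceptibility $\chi$ satisfy $L\le Mx=M/(1+q\chi)$ (Theorem~\ref{thm:heat}).
\item[--] Either the branched polymer phase ends continuously, or the mean volume of its components diverges faster than $1/|\kappa-\kappa_c|$ (Theorem~\ref{thm:end}).
\item[--] With a measure term or a curvature-squared term, there is still no latent heat where the susceptibility is infinite (Theorem~\ref{thm:local}).
\end{itemize}

The mechanism is that every simplex of a mother universe can carry a baby universe, drawn from the whole ensemble. If branched polymers are thermodynamically competitive, these baby universes have infinite mean volume, and they dilute the mother universe completely.

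The tools have a long history. The decomposition along minimal necks goes back to Tutte \cite{Tu}, and was used for random surfaces in \cite{JM,Du}. Condensation in simply generated trees, including the law of large numbers for fixed weights, is treated in \cite{JS,J}. Galton--Watson trees of blocks are used in \cite{AB,FS}. The closest earlier work is that of Bialas and Burda \cite{BB1}, who found a continuous transition for trees with explicit power-law weights, using the vanishing of a derivative at the saddle point. Lemma~\ref{lem:tangent} is a one-sided form of that observation. Our contribution is a set of bounds which require no knowledge of the components, and which therefore apply to the actual ensembles in dimensions three and four.

We do not prove that the transition exists, and we do not exclude the alternative with a diverging scale. Section~\ref{sec:def} defines the ensembles, Section~\ref{sec:bij} encodes them as trees, and Section~\ref{sec:prop} contains the theorems. Section~\ref{sec:out} returns to the simulations.

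\section{Discrete spheres}\label{sec:def}

\subsection{Colored spheres}

Let $D\in\{3,4\}$. A colored graph is a connected bipartite graph in which each vertex meets exactly one edge of each color $0,\dots,D$. It is dual to a colored triangulation, whose $(D-2)$-simplices correspond to the bicolored cycles \cite[Sec.~1.3]{L}. A \emph{colored sphere} is a colored graph, rooted at a white vertex, which represents a PL manifold homeomorphic to $S^D$.

Let $v$ be the number of white vertices, and set $E=n_{D-2}-D$ and $M=\binom D2$. Gurau's degree equals $Mv-E$ and is non-negative \cite{Gu}. Hence
\begin{equation}\label{eq:EM}
0\le E\le Mv .
\end{equation}
We adjoin the empty graph, denoted $\circ$, with $v=E=0$.

\subsection{Simplicial spheres}

Let $D\ge3$. A \emph{simplicial sphere} is a simplicial complex which is a PL $D$-sphere, together with a root $D$-simplex whose vertices are labeled. This is the ensemble used in most simulations. In this setting we call the $D$-simplices \emph{facets}.

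Removing the root facet leaves a \emph{ball}. By this we always mean a simplicial PL $D$-ball whose boundary is the labeled boundary of a simplex. We identify a sphere with its ball, and set
\[
v=n_D-2,\qquad E=n_{D-2}-\tbinom{D+1}2 .
\]
Thus the ball has $v+1$ facets and $E$ interior $(D-2)$-simplices. Every $(D-2)$-simplex of the sphere lies in at least three facets, so $E\le\frac13\binom{D+1}2v$, and \eqref{eq:EM} holds again. The ball with a single facet is denoted $\circ$ and has $v=E=0$.

\subsection{Discretized Einstein--Hilbert action}\label{subsec:thermo}

In both cases, spheres are counted up to root-preserving isomorphism, and $n$ ranges over the volumes which occur. Set
\[
Z_n(\kappa)=\sum_{v(T)=n}e^{\kappa E(T)},\qquad
\bP_{n,\kappa}(T)=\frac{e^{\kappa E(T)}}{Z_n(\kappa)},\qquad
\mu(\kappa)=\lim_{n\to\infty}\frac1n\log Z_n(\kappa).
\]
The limit exists in $(-\infty,\infty]$ by Lemma~\ref{lem:fekete}. From \eqref{eq:EM},
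\begin{equation}\label{eq:tilt}
\bP_{n,\kappa'}\le e^{M|\kappa'-\kappa|n}\,\bP_{n,\kappa},
\end{equation}
and the free energy $\mu$ is finite either everywhere or nowhere. Its finiteness is the \emph{exponential bound}. This is a well-known conjecture \cite{BZ}, and it is presupposed whenever the order of the transition is discussed.

When $\mu$ is finite it is convex. The \emph{latent heat} and the \emph{susceptibility} are then
\[
L(\kappa)=\mu'_+(\kappa)-\mu'_-(\kappa),\qquad
\chi(\kappa)=\frac{\sum_n nZ_n(\kappa)e^{-\mu(\kappa) n}}{\sum_n Z_n(\kappa)e^{-\mu(\kappa) n}} .
\]
The denominator is finite by Lemma~\ref{lem:gw}. If $Z_n\sim c\,n^{\gamma-2}e^{\mu n}$, then $\chi=\infty$ exactly when $\gamma\ge0$. Branched polymers have $\gamma=1/2$.

\section{Bijection with trees of cores}\label{sec:bij}

To \emph{insert} a colored sphere $H$ in an edge $e$ of color $i$, cut both $e$ and the color-$i$ edge at the root of $H$, and reconnect the ends in the other bipartite way. To insert a ball in a facet with labeled vertices, replace the facet by the ball. Inserting $\circ$ changes nothing. The \emph{slots} of a sphere are its edges in the colored case, and the facets of its ball in the simplicial case.

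\begin{definition}[Baby universes and cores]
A baby universe of a colored sphere is a non-empty set of vertices which avoids the root and is joined to its complement by exactly two edges. A colored core is a colored sphere other than $\circ$ with no baby universe.

A baby universe of a ball is a subcomplex which is a PL $D$-ball bounded by the boundary of a simplex. A simplicial core is a ball other than $\circ$ whose only baby universes are itself and its facets.
\end{definition}

Rooted spheres have no non-trivial automorphisms. We fix an order on the slots of each one, and a labeling of the vertices of each facet.

\begin{prop}\label{prop:bij}
Spheres are in bijection with finite plane trees whose nodes are labeled by cores or by $\circ$, where a node labeled $C$ has $s(C)$ children. Here $s(\circ)=0$, and for a core
\[
s=(D+1)v\quad\text{(colored case)},\qquad s=v+1\quad\text{(simplicial case)}.
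\]
The quantities $v$ and $E$ of a sphere are the sums of those of the labels.
\end{prop}

\begin{proof}
It suffices to show that each sphere other than $\circ$ arises in exactly one way by inserting a sphere in each slot of a core.

\emph{Colored case.} For a vertex set $U$, let $\partial U$ be the set of edges with exactly one end in $U$. Fix a color, and count the edges of $\partial U$ of this color with sign $+$ or $-$ according to whether their end in $U$ is white or black. The result is the excess of white vertices in $U$. If $|\partial U|\le2$, some color is absent, so this excess is zero. Hence a non-empty proper $U$ has $|\partial U|\ge2$. In the case of equality, $U$ and its complement are connected, and the two edges have the same color and come from an insertion.

If two baby universes $U,U'$ intersect, then $|\partial(U\cup U')|\le4-|\partial(U\cap U')|\le2$. If they are disjoint and adjacent, then again $|\partial(U\cup U')|\le2$. So the maximal baby universes are disjoint and non-adjacent. Undoing their insertions leaves a rooted graph $C$. It has no baby universe, since one would lift to a baby universe contained in none of the maximal ones.

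Conversely, insert graphs in the edges of a core $C$. Colored graphs have no bridges, so the edges of $C$ become edge-disjoint paths. A baby universe containing a vertex of $C$ would therefore induce a baby universe of $C$. Hence the inserted graphs are the maximal baby universes.

Insertion is a connected sum \cite[Subsec.~1.3.2]{L}, both for the graph and for the links it affects. A connected sum of closed manifolds is homeomorphic to a sphere if and only if both summands are. We apply this to the links in increasing dimension, which is at most three, and then to the graph. It follows that the result of an insertion is a colored sphere if and only if both parts are. Finally, an insertion merges $D$ pairs of bicolored cycles, so $E$ is additive.

\emph{Simplicial case.} We claim that two baby universes $H,H'$ are nested or have disjoint interiors. In the sphere, $\partial H$ has two open sides, both connected. The vertices of $\partial H'$ are pairwise adjacent, so they do not meet both sides. A face of $\partial H'$ has at most $D$ vertices, so it belongs to $\partial H$ if all its vertices do. Hence $\partial H'$ misses one side of $\partial H$, and that side lies in one side of $\partial H'$. One of the four intersections of sides is therefore empty. It is not that of the two exteriors, which contain the root facet. This proves the claim.

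The maximal proper baby universes thus partition the facets. Replace each by a single facet. No facet is duplicated, since a $D$-sphere is not a proper subcomplex of a $D$-sphere. The PL type is unchanged, since a PL ball is replaced by another with the same boundary. By maximality, the result is a core.

Conversely, insert balls in the facets of a core. By the claim, any baby universe either lies in an inserted ball or comes from a baby universe of the core. So the inserted balls are the maximal proper ones. The number of facets minus one is additive, and so is the number of interior $(D-2)$-simplices.
\end{proof}

\begin{definition}[Order parameter]\label{def:X}
$X_K(T)$ is the total volume of the cores of $T$ whose volume exceeds $K$.
\end{definition}

For branched polymers, $X_K/n$ is small when $K$ is large. A mother universe of volume $\varepsilon n$ forces $X_K\ge\varepsilon n$ for every $K<\varepsilon n$.

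\begin{lemma}\label{lem:fekete}
We have $Z_{a+b}\ge Z_aZ_b$. Hence $\frac1n\log Z_n$ converges to its supremum.
\end{lemma}

\begin{proof}
Encode a tree by the word of its labels in depth-first order. Given trees of volumes $a,b\ge1$, replace the last letter of the first word, which is $\circ$, by the second word. This is injective, because the second word starts at the first letter where the cumulated volume exceeds $a$. Fekete's lemma concludes.
\end{proof}

\section{Properties of the transition}\label{sec:prop}

\subsection{Trees of pieces and a bound on the slope}\label{subsec:pieces}

We first work in a slightly more general setting. Consider a countable set of \emph{pieces} $P$. Each has integers $s(P),v(P)\ge0$, a weight $w(P)>0$ and a real number $E(P)$. Summing over finite plane trees in which a node labeled $P$ has $s(P)$ children, let
\[
G_h(z)=\sum_{t}\ \prod_{P\in t}w(P)\,e^{hE(P)}z^{v(P)} .
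\]
We assume that some piece has $s\ge2$, and that $G_h$ has a radius of convergence $e^{-\mu_h}\in(0,\infty)$ for every real $h$. By H\"older's inequality, $\mu_h$ is convex. Write $G=G_0$ and $z_c=e^{-\mu_0}$.

\begin{lemma}\label{lem:gw}
The number $G_c=G(z_c)$ is finite, and
\[
\nu(P)=w(P)\,z_c^{v(P)}G_c^{s(P)-1}
\]
is a probability distribution whose mean $m=\nu(s)$ is at most $1$. The Galton--Watson tree with labels of law $\nu$ equals $t$ with probability $G_c^{-1}\prod_{P\in t}w(P)z_c^{v(P)}$. Its mean volume is
\begin{equation}\label{eq:chi}
\frac{z_cG'(z_c)}{G_c}=\frac{\nu(v)}{1-m}\in(0,\infty].
\end{equation}
\end{lemma}

\begin{proof}
We have $G=\sum_Pw(P)z^{v(P)}G^{s(P)}$. Keeping only a term with $s\ge2$ shows that $G$ stays bounded as $z\uparrow z_c$. By monotone convergence the equation holds at $z_c$, so $\nu$ has total mass one.

The probability of $t$ follows from $\sum_{P\in t}(s(P)-1)=-1$. These probabilities sum to one, so the tree is almost surely finite and $m\le1$. Generation $j$ has mean volume $m^j\nu(v)$, which gives \eqref{eq:chi}.
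\end{proof}

\begin{lemma}[Slope]\label{lem:tangent}
Let $\alpha,A\in\mathbb R$ and $Y=E-\alpha v-A(s-1)$. Suppose that $\nu(e^{\eta Y})<\infty$ for some $\eta>0$, and that $\nu(Y)<0$. Then the right derivative of $\mu_h$ at $0$ is at most $\alpha$.
\end{lemma}

\begin{proof}
As $h\downarrow0$, the quotient $(e^{hY}-1)/h$ decreases to $Y$. Hence $\nu(e^{hY})\le1$ for small $h>0$. With $z=z_ce^{-\alpha h}$ and $y=G_ce^{-Ah}$, this reads
\[
\sum_Pw(P)\,e^{hE(P)}z^{v(P)}y^{s(P)}\le y .
\]
By induction on the height, trees of bounded height contribute at most $y$ to $G_h(z)$. So $G_h(z)\le y$, and $\mu_h\le\mu_0+\alpha h$.
\end{proof}

Applying the lemma to $-E$ bounds the left derivative from below. The constant $A$ serves to suppress large pieces, and it contributes only $A(1-m)$ to $\nu(Y)$.

\subsection{Absence of coexistence}

We return to colored or simplicial spheres.

\begin{theorem}[No coexistence]\label{thm:coex}
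For each $K\ge1$ there is a continuous function $x_K:\mathbb R\to[0,1]$ with the following property. For all $\kappa$ and $\varepsilon>0$ there is $c>0$ such that, for every sequence $\kappa_n\to\kappa$ and all large $n$,
\[
\bP_{n,\kappa_n}\bigl(|X_K/n-x_K(\kappa)|>\varepsilon\bigr)\le e^{-cn}.
\]
If the exponential bound fails, then $x_K\equiv1$.
\end{theorem}

In particular, suppose that a core of volume at least $\varepsilon n$ has probability $e^{-o(n)}$ along a convergent sequence of couplings. Then $x_K(\kappa)\ge\varepsilon$ for every $K$, and the event $X_K\le\varepsilon n/2$ is exponentially rare along the same sequence.

To prepare the proof, assume the exponential bound and fix $\kappa$. Take as pieces the cores and $\circ$, with $w=e^{\kappa E}$. Then $\mu_h=\mu(\kappa+h)$, and \eqref{eq:chi} equals $\chi(\kappa)$. Set $q=D+1$ in the colored case and $q=1$ in the simplicial case, and let
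\[
\ell=v-\frac{s-1}{q}.
\]
In the colored case $\ell\equiv1/q$. In the simplicial case $\ell$ is the indicator of $\circ$. In both cases, therefore,
\begin{equation}\label{eq:ell}
0\le\ell\le\frac1q,\qquad \nu(\ell)=\nu(v)+\frac{1-m}q>0,\qquad \sum_{P\in t}\ell(P)=v(t)+\frac1q .
\end{equation}
Define
\begin{equation}\label{eq:xK}
x_K(\kappa)=1-\frac{\nu(v\un_{v\le K})}{\nu(\ell)},\qquad
\theta_n(\kappa)=\mu(\kappa)-\frac1n\log Z_n(\kappa).
\end{equation}
By Lemma~\ref{lem:fekete}, $\theta_n\ge0$ and $\theta_n\to0$.

\begin{prop}\label{prop:finite}
For $n,K\ge1$ and $0<\varepsilon\le1$,
\[
\bP_{n,\kappa}\bigl(|X_K-x_K(\kappa)n|\ge\varepsilon n+1\bigr)\le4\exp\Bigl(n\theta_n(\kappa)-\frac{\varepsilon^2n}{24K}\Bigr).
\]
\end{prop}

\begin{proof}
Let $W=v\un_{v\le K}-(1-x_K)\ell$. Then $\nu(W)=0$, $|W|\le K$, and $\nu(W^2)\le K\nu(|W|)\le2K/q$. Since $e^u\le1+u+u^2$ for $|u|\le1$, we get
\[
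\nu(e^{\lambda W})\le e^{2K\lambda^2/q}\qquad\text{for }|\lambda|\le1/K.
\]
In depth-first order, the labels of the Galton--Watson tree form an initial segment of an i.i.d.\ sequence of law $\nu$. Let $\Sigma_j$ be the partial sums of $W$ along this sequence. Doob's maximal inequality with $\lambda=\pm\varepsilon/(12K)$ gives
\[
\bP\Bigl(\max_{j\le3qn}|\Sigma_j|\ge\varepsilon n\Bigr)\le2\exp\bigl(6K\lambda^2n-|\lambda|\varepsilon n\bigr)=2e^{-\varepsilon^2n/(24K)} .
\]
A tree of volume $n$ has $1+\sum s\le3qn$ nodes. By \eqref{eq:ell}, the sum of $W$ over its nodes is $x_Kn-X_K-(1-x_K)/q$. So the event in the statement implies the one just bounded.

The law $\bP_{n,\kappa}$ is that of the Galton--Watson tree conditioned on volume $n$, and this condition has probability $e^{-n\theta_n}/G_c$. Every core has $s\ge2$, and $m\le1$. Hence $1/G_c=\nu(\circ)\ge1/2$.
\end{proof}

\begin{prop}\label{prop:cont}
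Let $\omega(h)=\mu(\kappa)-2\mu(\kappa+h)+\mu(\kappa+2h)\ge0$. Then $\omega(h)=o(|h|)$ as $h\to0$, and
\[
|x_K(\kappa+h)-x_K(\kappa)|^2\le24K\,\omega(h).
\]
\end{prop}

\begin{proof}
The first claim holds because $\mu$ has finite one-sided derivatives. For any event $\mathcal A$, the Cauchy--Schwarz inequality gives
\[
\bP_{n,\kappa+h}(\mathcal A)^2\le\bP_{n,\kappa}(\mathcal A)\,\frac{Z_n(\kappa)Z_n(\kappa+2h)}{Z_n(\kappa+h)^2}
=\bP_{n,\kappa}(\mathcal A)\,e^{n\omega(h)+o(n)} .
\]
We may assume $24K\omega(h)<1$. Choose $\varepsilon\le1$ with $\varepsilon^2>24K\omega(h)$, and let $\mathcal A$ be the event of Proposition~\ref{prop:finite}. Then $\bP_{n,\kappa+h}(\mathcal A)\to0$. By the same proposition at $\kappa+h$, the ratio $X_K/n$ converges to $x_K(\kappa+h)$ in probability. Hence $|x_K(\kappa+h)-x_K(\kappa)|\le\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coex}]
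If the exponential bound holds, combine the two propositions with \eqref{eq:tilt}.

Suppose that it fails, and write $N_j=Z_j(0)$. By Lemma~\ref{lem:fekete}, $N_j^{1/j}\to\infty$ along the volumes which occur. Consider a sphere of volume $n$ with $X_K=n-j$. In its depth-first word, replace each core of volume larger than $K$ by a star. The new word has length at most $3qn$ over a finite alphabet, so there are at most $C_K^n$ possibilities, for a constant $C_K$.

The list of the removed cores is encoded by a tree of volume $n-j$, in which each is the first child of the previous one. So there are at most $N_{n-j}$ such lists. Chaining the small cores in the same way shows that $N_j>0$. Since $N_n\ge N_{n-j}N_j$, \eqref{eq:tilt} gives
\[
\bP_{n,\kappa_n}\bigl(X_K\le(1-\varepsilon)n\bigr)\le e^{M|\kappa_n|n}\,C_K^n\sum_{j\ge\varepsilon n,\ N_j>0}\frac1{N_j}.
\]
This decays faster than any exponential.
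\end{proof}

\subsection{The latent heat}

From now on we assume the exponential bound. Without it, Theorem~\ref{thm:coex} shows that there is no branched polymer phase at all. With $x_0=1$, set
\begin{equation}\label{eq:xxi}
x(\kappa)=\lim_{K\to\infty}x_K(\kappa),\qquad \xi(\kappa)=\sum_{K\ge0}x_K(\kappa).
\end{equation}
Thus $x$ is the fraction of the volume condensed in unbounded cores. The number $\xi$ is the mean volume of the core containing a typical unit of volume, in the limiting distribution.

\begin{theorem}[Latent heat]\label{thm:heat}
At every coupling,
\[
x=\frac1{1+q\chi}\qquad\text{and}\qquad L\le Mx .
\]
\end{theorem}

So the two usual descriptions of the branched polymer phase, $x=0$ and $\chi=\infty$, agree. The free energy is differentiable at every point where they hold.

\begin{proof}
By \eqref{eq:xK}, $x=1-\nu(v)/\nu(\ell)$. The identity then follows from \eqref{eq:ell} and \eqref{eq:chi}.

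Let $\bar E=\nu(E)/\nu(\ell)$. For $\alpha>\bar E+Mx$, take
\[
Y=(E-Mv)+(M-\alpha)\ell=E-\alpha v-\frac{M-\alpha}q(s-1).
\]
This is bounded above, by \eqref{eq:EM} and \eqref{eq:ell}. Its mean is $\nu(\ell)(\bar E+Mx-\alpha)<0$. Lemma~\ref{lem:tangent} gives $\mu'_+\le\bar E+Mx$.

For $\beta<\bar E$, the function $Y=-E+\beta\ell$ is also bounded above with negative mean. The lemma, applied to $-E$ with $\alpha=-\beta$ and $A=\beta/q$, gives $\mu'_-\ge\beta$. Hence
\[
\bar E\le\mu'_-\le\mu'_+\le\bar E+Mx .\qedhere
\]
\end{proof}

\subsection{The end of the branched polymer phase}

The set where $x=0$ is not known to be closed. The next theorem describes what can happen at a point $\kappa_c$ of its boundary.

\begin{theorem}\label{thm:end}
For every $\kappa_c$, one of the following holds.
\begin{enumerate}
\item[(i)] $x(\kappa_c)=0$. Then $L(\kappa_c)=0$, and both $x$ and the mean curvatures $\mu'_\pm$ are continuous at $\kappa_c$.
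\item[(ii)] $x(\kappa_c)>0$. Then $|\kappa-\kappa_c|\,\xi(\kappa)\to\infty$ as $\kappa\to\kappa_c$.
\end{enumerate}
In particular, \textup{(i)} holds as soon as $\xi(\kappa)=O(1/|\kappa-\kappa_c|)$ along one sequence of couplings tending to $\kappa_c$.
\end{theorem}

\begin{proof}
In case (i), $L(\kappa_c)=0$ by Theorem~\ref{thm:heat}. The one-sided derivatives of a convex function are continuous at any point where they agree. The function $x\ge0$ is a decreasing limit of continuous functions. It is therefore upper semicontinuous, and continuous at its zeros.

In case (ii), write $x=x(\kappa_c)$ and apply Proposition~\ref{prop:cont} at $\kappa_c$. For $0\le K\le x^2/(96\,\omega(h))$ we get $x_K(\kappa_c+h)\ge x/2$. Summing over these $K$,
\[
\xi(\kappa_c+h)\ge\frac{x^3}{192\,\omega(h)},
\]
where the right-hand side is infinite if $\omega(h)=0$. Since $\omega(h)=o(|h|)$, the claim follows.
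\end{proof}

The three theorems hold, with the same proofs, when the cores are restricted to any non-empty set. One may for instance keep the locally constructible simplicial cores. The exponential bound then follows from \cite{BZ}.

\subsection{Measure terms and curvature-squared terms}

We now consider simplicial spheres with a more general action. The \emph{order} $o(\tau)$ of a non-empty face $\tau$ is the number of facets containing it. A \emph{local action} is a function
\[
S(T)=\sum_\tau g_{\dim\tau}\bigl(o(\tau)\bigr),
\]
where $g_0,\dots,g_D$ are Lipschitz functions on the positive integers. This includes the Einstein--Hilbert term, the measure term $\beta\sum\log o(\tau)$ of \cite{AGGJ,AC}, and curvature-squared terms $\sum(o(\tau)-o_0)^2/o(\tau)$. We define $Z_n(S)$, $\bP_{n,S}$ and $\mu(S)$ from the weights $e^{S}$. Since $|S|=O(v)$, the exponential bound makes $\mu(S)$ finite.

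\begin{theorem}\label{thm:local}
Let $S$ be a local action with $\sum_nnZ_n(S)e^{-\mu(S)n}=\infty$. Then, for every local action $S'$, the function $h\mapsto\mu(S+hS')$ is differentiable at $0$. Moreover, for every $\varepsilon>0$ there are $K$ and $c>0$ such that $\bP_{n,S}(X_K\ge\varepsilon n)\le e^{-cn}$ for large $n$.
\end{theorem}

The action is no longer additive across necks. We will cut only along special necks across which it is additive, and show that these are abundant.

\subsubsection*{Regular balls}

Let $O$ be the ball given by the boundary of the $(D+1)$-dimensional cross-polytope. The order in $O$ of a boundary face depends only on its dimension, and it equals $r=2^D-1$ for a vertex. Call a ball \emph{regular} if its boundary faces have the same orders as in $O$.

The ball $O$ has a facet disjoint from its boundary. Inserting any ball $B$ there gives a regular ball $O[B]$. Let $S^\circ$ be the part of $S$ coming from the interior faces of a ball. On regular balls, $S^\circ-S$ is constant. By the Lipschitz property, $S^\circ(O[B])-S(B)$ is bounded. Hence
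\[
G(z)=\sum_{B\text{ regular}}e^{S^\circ(B)}z^{\#\text{facets of }B}
\]
has radius of convergence $z_c=e^{-\mu(S)}$, and the hypothesis of the theorem says that $G'(z_c)=\infty$.

Inserting $O[B]$ and $O[B']$ in two facets of a fixed ball gives $Z_{a+b+n_0}\ge c_0Z_aZ_b$, for constants $n_0$ and $c_0>0$. So $\frac1n\log Z_n(S)$ converges, by Fekete's lemma.

\subsubsection*{Pieces}

A \emph{piece} is a ball $B_0\ne\circ$ with a set of marked facets, subject to the following condition. When $O$ is inserted in each marked facet, the result is regular, and these copies of $O$ are its only proper regular baby universes. For a piece, let $s$ be the number of marked facets, $v$ the number of unmarked ones, and $k=v+s$.

Fill the marked facets with arbitrary regular balls. By the claim in the proof of Proposition~\ref{prop:bij}, a baby universe of the result either lies in a filling or comes from a baby universe of $B_0$. In the second case, its boundary orders do not depend on the fillings. Cutting out the maximal proper regular baby universes therefore gives a bijection between regular balls and trees of pieces.

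The orders of the faces of $B_0$, other than the marked facets, do not depend on the fillings either. So $S^\circ$ is a sum of contributions $S^\circ(P)$ of the pieces, with $|S^\circ(P)|=O(k)$.

There is a piece with $s\ge2$: subdivide the inner facet of $O$ from a new vertex, and mark the $D+1$ new facets. We are thus in the setting of Subsection~\ref{subsec:pieces}, with $w=e^{S^\circ}$. Let $\nu$ be the corresponding law.

\begin{lemma}\label{lem:slots}
There is $c>0$ such that $\nu(e^{ck-s})<\infty$.
\end{lemma}

\begin{proof}
Call a facet of $B_0$ \emph{inner} if it has no vertex on $\partial B_0$. In a piece, all but at most $k_0=(D+1)r$ facets are inner.

We first show that marking one more inner facet $F$ of a piece gives a piece. The orders on $\partial B_0$ do not change. A single unmarked facet is never regular. Let $H$ be a proper baby universe of $B_0$ with several facets. We must check that, once filled, it is still not regular.

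If $F\not\subset H$, or if $F$ does not meet $\partial H$, the boundary orders of $H$ do not change. Otherwise, let $u$ be a vertex of $F$ on $\partial H$. If $F$ were the only facet of $H$ at $u$, it would contain all the $(D-1)$-faces of $\partial H$ at $u$. It would then contain all the vertices of $\partial H$, and we would have $H=F$. So $u$ lies in a second facet of $H$. Its order in the filled $H$ is then at least $r+1$, and $H$ is not regular.

Marking $F$ changes a bounded number of orders by bounded amounts. It lowers $v$ by one and raises $s$ by one. It therefore multiplies $\nu(P)$ by at least a constant $a>0$. Conditionally on $B_0$ and on the status of all other facets, each inner facet is thus marked with probability at least $p=a/(1+a)$. Revealing the inner facets one at a time gives
\[
\nu\bigl(e^{-s}\mid B_0\bigr)\le(1-p+p/e)^{k-k_0}.
\]
Take $c=-\log(1-p+p/e)$. Then $\nu(e^{ck-s})\le e^{ck_0}$.
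\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Since $ck\le s+e^{ck-s}$ and $\nu(s)\le1$, Lemma~\ref{lem:slots} gives $\nu(k)<\infty$. As $G'(z_c)=\infty$, formula \eqref{eq:chi} forces $m=1$.

Let $E$ be any function on pieces with $|E|=O(k)$. The sum of $k$ over a tree is at most twice the number of facets of the ball, so $\mu_h$ is finite for every $h$. Fix $\alpha>\nu(E)/\nu(v)$, choose $C>0$ with $|E-\alpha v|\le Ck$, and set
\[
Y=E-\alpha v-\frac Cc(s-1).
\]
Then $(c/C)Y\le ck-s+1$, so $Y$ has an exponential moment. Because $m=1$, its mean is $\nu(E)-\alpha\nu(v)<0$. Lemma~\ref{lem:tangent} applies, and the same argument works for $-E$. Hence $\mu_h$ is differentiable at $0$, with derivative $\nu(E)/\nu(v)$. The choice $E=(S')^\circ$ proves the first assertion.

For the second, choose $E=k\un_{k>K}$, with $K$ so large that $\nu(E)/\nu(v)<\varepsilon$. For some small $h>0$ we then have $\mu_h<\mu_0+\varepsilon h$. The cores of a regular ball are those of the balls $B_0$ of its pieces, and each $B_0$ has volume $k-1$. So $X_K(B)$ is at most the sum of $E$ over the pieces of $O[B]$. Markov's inequality gives
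\[
\bP_{n,S}(X_K\ge\varepsilon n)\le\exp\bigl(n(\mu_h-\mu_0-\varepsilon h)+o(n)\bigr).\qedhere
\]
\end{proof}

The theorem also constrains the boundary of the phase. Let $S_j=S+h_jS'$ with $h_j\to0$. Suppose that $Z_n(S_j)\ge c\,n^{-2}e^{\mu(S_j)n}$ for all volumes $n\ge1$ which occur, with $c>0$ independent of $j$. This is weaker than a uniform $n^{-3/2}$ law. By continuity of $\mu$, the bound passes to $S$, and Theorem~\ref{thm:local} applies. A latent heat at the end of the phase thus requires the branched polymer asymptotics to degenerate on the way there.

\section{Summary and outlooks}\label{sec:out}

\subsection{Summary of the possible behaviors}

For the Einstein--Hilbert action, at any fixed coupling, the possibilities are as follows.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & condensed fraction $x$ & latent heat & limit of $X_K/n$\\
\hline
$\mu<\infty$, $\chi=\infty$ & $0$ & $0$ & deterministic\\
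\hline
$\mu<\infty$, $\chi<\infty$ & $1/(1+q\chi)$ & at most $Mx$ & deterministic\\
\hline
$\mu=\infty$ & $1$ & undefined & $1$\\
\hline
\end{tabular}
\end{center}

If two states coexist, both are condensed, and they have the same condensed fraction.

\subsection{What do the simulations see?}

Suppose that, at volume $n$, the events $X_K\le an$ and $X_K\ge bn$ both have probability at least $p$. Proposition~\ref{prop:finite} gives
\[
b-a\le\frac2n+\sqrt{96K\Bigl(\theta_n(\kappa)+\frac1n\log\frac4p\Bigr)} .
\]
The distance between two peaks of the order parameter is thus bounded by the finite-size correction to the free energy. Such corrections are visibly large. The pseudo-critical coupling keeps drifting with the volume, both in dimension three \cite{HIN} and in dimension four \cite{RF}.

The following explanation is heuristic, and it is not used above. Suppose that a mother universe of volume $\varepsilon n$ costs an extra factor $\exp(-(\varepsilon n)^\sigma)$, with $0<\sigma<1$. At a distance $h$ from the transition, the cost of such a configuration has the form $\varepsilon^2n-h\varepsilon n+(\varepsilon n)^\sigma$. It has two equal minima when $h$ and $\varepsilon$ are of order $n^{-(1-\sigma)/(2-\sigma)}$, separated by a barrier of order $n^{\sigma/(2-\sigma)}$. This is the droplet condensation mechanism of \cite{BCK}. It produces hysteresis and an ever deeper gap between the two peaks, while the latent heat per simplex tends slowly to zero.

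It remains to decide between the two cases of Theorem~\ref{thm:end}. The quantity to measure is $\xi$ on the branched polymer side. The data of \cite{RF} show an elongated phase made mostly of very small cores, which points to case (i). In that case the transition is continuous, although this alone would not provide a new continuum limit. In case (ii), the cores themselves become infinitely large at the transition, and their scaling limit would be the natural candidate for one.

\begin{thebibliography}{99}
\small
\bibitem{AB} L.~Addario-Berry, \emph{A probabilistic approach to block sizes in random maps}, ALEA 16 (2019).
\bibitem{ABKV} J.~Ambj\o rn, D.~Boulatov, A.~Krzywicki, S.~Varsted, \emph{The vacuum in three-dimensional simplicial quantum gravity}, Phys. Lett. B 276 (1992) 432.
\bibitem{ACM} J.~Ambj\o rn, M.~Carfora, A.~Marzuoli, \emph{The geometry of dynamical triangulations}, hep-th/9612069.
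\bibitem{AGGJ} J.~Ambj\o rn, L.~Glaser, A.~G\"orlich, J.~Jurkiewicz, \emph{Euclidian 4d quantum gravity with a non-trivial measure term}, arXiv:1307.2270.
\bibitem{AC} M.~Asaduzzaman, S.~Catterall, \emph{Euclidean dynamical triangulations revisited}, arXiv:2207.12642.
\bibitem{dB} B.~V.~de Bakker, \emph{Further evidence that the transition of 4D dynamical triangulation is 1st order}, Phys. Lett. B 389 (1996) 238.
\bibitem{BZ} B.~Benedetti, G.~M.~Ziegler, \emph{On locally constructible spheres and balls}, Acta Math. 206 (2011) 205.
\bibitem{BB1} P.~Bialas, Z.~Burda, \emph{Phase transition in fluctuating branched geometry}, Phys. Lett. B 384 (1996) 75.
\bibitem{BB2} P.~Bialas, Z.~Burda, \emph{Collapse of 4D random geometries}, hep-lat/9707028.
\bibitem{BBKP} P.~Bialas, Z.~Burda, A.~Krzywicki, B.~Petersson, \emph{Focusing on the fixed point of 4D simplicial gravity}, Nucl. Phys. B 472 (1996) 293.
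\bibitem{BCK} M.~Biskup, L.~Chayes, R.~Koteck\'y, \emph{On the formation/dissolution of equilibrium droplets}, Europhys. Lett. 60 (2002) 21.
\bibitem{Du} B.~Durhuus, \emph{Multi-spin systems on a randomly triangulated surface}, Nucl. Phys. B 426 (1994) 203.
\bibitem{FS} W.~Fleurat, Z.~Salvy, \emph{A phase transition in block-weighted random maps}, arXiv:2302.01723.
\bibitem{Gu} R.~Gurau, \emph{The complete $1/N$ expansion of colored tensor models in arbitrary dimension}, Ann. Henri Poincar\'e 13 (2012) 399.
\bibitem{GR} R.~Gurau, J.~P.~Ryan, \emph{Melons are branched polymers}, Ann. Henri Poincar\'e 15 (2014) 2085.
\bibitem{HIN} T.~Hotta, T.~Izubuchi, J.~Nishimura, \emph{Multicanonical simulation of 3D dynamical triangulation model and a new phase structure}, hep-lat/9802021.
\bibitem{JM} S.~Jain, S.~D.~Mathur, \emph{World-sheet geometry and baby universes in 2D quantum gravity}, Phys. Lett. B 286 (1992) 239.
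\bibitem{J} S.~Janson, \emph{Simply generated trees, conditioned Galton--Watson trees, random allocations and condensation}, Probab. Surveys 9 (2012) 103.
\bibitem{JS} T.~Jonsson, S.~\"O.~Stef\'ansson, \emph{Condensation in nongeneric trees}, arXiv:1009.1826.
\bibitem{L} L.~Lionni, \emph{Colored discrete spaces: higher dimensional combinatorial maps and quantum gravity}, PhD thesis, arXiv:1710.03663.
\bibitem{RF} T.~Rindlisbacher, P.~de Forcrand, \emph{Euclidean dynamical triangulation revisited: is the phase transition really 1st order?}, arXiv:1503.03706.
\bibitem{Tu} W.~T.~Tutte, \emph{A census of planar triangulations}, Canad. J. Math. 14 (1962) 21.
\end{thebibliography}

\end{document}
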